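# Polynomial-Time Monte Carlo for the Two-Dimensional Quantum Antiferromagnet with Dilute Ferromagnetic Bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice spin-1/2 Heisenberg antiferromagnet with random ferromagnetic bonds has a sign problem, which has previously been eased by annealing the disorder. Here it is proved that, at every temperature $T>0$, there is a concentration $\rho_0(T)>0$ below which no such approximation is needed. The quenched structure factor, susceptibility, energy and free energy can then be computed to accuracy $\epsilon$ in a time that is polynomial in $1/\epsilon$ and independent of the system size. The two kinds of bonds may have different strengths. The scheme combines exponential insensitivity to distant bonds with a recursive estimator whose cost, at any concentration, is exponential only in the linear size of the lattice.

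---

Frustration gives negative weights to the world-line configurations of a quantum magnet, and the average sign then falls exponentially with the volume [1]. A cure for all models is not to be expected [2]. Quenched disorder adds a further obstacle, because each realization must be normalized by its own small average sign. A basic example is the two-dimensional Heisenberg antiferromagnet in which a fraction $\rho$ of the bonds is ferromagnetic, proposed by Aharony *et al.* [3] to describe localized holes in the cuprates. At fixed temperature, a direct simulation of an $L\times L$ sample takes a time exponential in $\rho L^2$.

Sandvik [4] reduced the noise in this model by averaging the numerator and the denominator separately over the disorder. This annealed approximation agreed with quenched data for $L\le 8$. It has no error bound, it requires bonds of equal strength, and a sign problem remains. Positional averaging was later applied to a single impurity bond [5], and the ground state has recently been studied variationally [6]. Changes of basis remove the signs in certain other frustrated magnets [7]. The general algorithms with proved polynomial running times that apply to the present model rest on high-temperature expansions [8]. The recent condition of Mann [9] amounts here to $T\gtrsim10J$.

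In this paper the quenched averages themselves are shown to be computable in polynomial time at **every** $T>0$, provided that $\rho$ is below a threshold that does not depend on the system size or on the accuracy. The treatment is analytic, and no simulations are reported.

Below, the results are stated and the estimator is constructed. It is a spatial version of multilevel sampling [10]. The locality of the quenched system is then derived in four steps. The first adapts to quantum spins the rotation argument recently found for the classical $O(3)$ model [11] (see Ref. [12] for related classical results). The second uses the Lee–Yang theorem [13]. The third encodes the clean system by independent variables, as has been done for Ising and random-cluster models [14]. The fourth is a two-replica expansion in the manner of von Dreifus, Klein and Perez [15].

Let $\Lambda$ be any finite subgraph of the square lattice, with open boundaries, and let
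$$
H=\sum_{b=\langle x,y\rangle}J_b\,\vec S_x\cdot\vec S_y ,\qquad Z_\Lambda={\rm Tr}\,e^{-\beta H}. \tag{1}
$$
Here $J_b=-J_F<0$ on a random set $R$ of bonds and $J_b=J=1$ elsewhere. Put $J_*=\max(1,J_F)$. The only property of the disorder that will be used in the bounds is
$$
{\rm Prob}(X\subset R)\le\rho^{|X|}\quad\text{for every set } X \text{ of bonds}. \tag{2}
$$
This covers independent bonds, as well as the ensemble of Ref. [4] with a fixed number of ferromagnetic bonds. Disorder averages are denoted by $[\cdots]$. Distances are measured in the maximum norm, and positive constants $C,c$ depend only on $\beta$ and $J_F$.

Write $g_\Lambda(x,y)=\langle S^z_xS^z_y\rangle$ and $\Delta_\Lambda(b)=\ln(Z_\Lambda/Z_{\Lambda-b})$, where $\Lambda-b$ is $\Lambda$ with the bond $b$ removed. Costs are expected numbers of arithmetic operations and random draws. Three statements will be proved.

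**(A)** *For every $T>0$ and every $R$, if $\Lambda$ fits in a square of side $w$, then $\ln Z_\Lambda$ and $g_\Lambda(x,y)$ can be computed to accuracy $\epsilon$, with failure probability $\eta$, at cost*
$$
Cw^{C}e^{9\beta J_*w/2}\,\epsilon^{-2}\ln(2/\eta). \tag{3}
$$

**(B)** *For every $T>0$ and $J_F>0$ there are $\rho_0>0$ and $\xi<\infty$ such that, for $\rho\le\rho_0$ and all $\Lambda$,*
$$
\begin{aligned}
\big[\,|g_\Lambda(x,y)|\,\big]&\le Ce^{-|x-y|/\xi},\\
\big[\,|g_\Lambda(x,y)-g_{\Lambda-b}(x,y)|\,\big]&\le Ce^{-{\rm dist}(b,\{x,y\})/\xi},\\
\big[\,|\Delta_\Lambda(b')-\Delta_{\Lambda-b}(b')|\,\big]&\le Ce^{-{\rm dist}(b,b')/\xi}\qquad(b\ne b').
\end{aligned} \tag{4}
$$

**(C)** *For $\rho\le\rho_0$, in either ensemble, the quenched structure factor $S(\vec q)$, uniform susceptibility, energy and free energy per site of the $L\times L$ lattice can be computed to accuracy $\epsilon$, with failure probability $\eta$, at cost $C\epsilon^{-p}\ln(2/\eta)$, where $p=5+36\beta J_*\xi$. Moreover, for all but a fraction $\eta$ of the individual realizations, $\ln Z$ and all $g(x,y)$ can be computed to accuracy $\epsilon$ in time polynomial in $L/(\epsilon\eta)$.*

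Consider first (A). For a rectangle $Q$ and a list $\mathcal L$ of Pauli matrices placed at given sites and imaginary times, let $Z_Q(\mathcal L)$ be the time-ordered trace of $e^{-\beta H_Q}$ with these insertions. Hölder's inequality for traces gives $|Z_Q(\mathcal L)|\le Z_Q$. An unbiased estimator of $Z_Q(\mathcal L)$ with variance at most $Z_Q^2$ will be defined recursively. For a single site the trace is evaluated exactly.

Otherwise, bisect the longer side of $Q$, cutting $m$ bonds and leaving rectangles $Q_1$ and $Q_2$. Each cut bond is a sum of three terms $\frac14J_b\sigma^a_x\sigma^a_y$. Generate insertions of each term at Poisson times with rate $|J_b|/4$. The Dyson expansion in the cut bonds reads
$$
Z_Q(\mathcal L)=e^{\nu}\,{\rm E}\big\{\pm Z_{Q_1}(\mathcal L_1)Z_{Q_2}(\mathcal L_2)\big\},\qquad \nu=\tfrac34\beta\sum_{b\ {\rm cut}}|J_b|. \tag{5}
$$
Here $\mathcal L_k$ contains the old and new insertions in $Q_k$, and the sign is the product of $-{\rm sgn}\,J_b$ over the new insertions.

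Replace the two traces by independent recursive estimates, each of second moment at most $2Z_{Q_k}^2$. The decoupled halves have zero magnetization, so the Peierls–Bogoliubov inequality gives $Z_{Q_1}Z_{Q_2}\le Z_Q$. One sample of (5) therefore has second moment at most $4e^{2\nu}Z_Q^2$. Averaging $\lceil4e^{2\nu}\rceil$ independent samples closes the induction.

Each level multiplies the number of calls by at most $10e^{3\beta J_*m/2}$. There are at most $2\lceil\log_2w\rceil$ levels, and along a branch the values of $m$ add up to at most $3w+2\lceil\log_2w\rceil$. The lists have mean length $O(w)$. Taking medians of averages, for the empty list and for the list $\sigma^z_x\sigma^z_y$, proves (3).

The proof of (B) is carried out in the loop representation of the clean antiferromagnet [16]. Up to a known constant, $H=-\sum_bJ_bP_b$, with $P_b$ the singlet projector. After a rotation of one sublattice, $2P_b=\sum_{\sigma,\sigma'}|\sigma\sigma\rangle\langle\sigma'\sigma'|$. Each occurrence of this operator is a *link*, at which the world lines change site and reverse direction.

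For the clean system the link configurations have a probability law $\mu$. It is a Poisson process of rate $1/2$ on each bond, weighted by $2^{\#\text{loops}}$. Every loop carries an independent spin $\sigma=\pm1$. Adding a link at most doubles the weight. Hence the links on any set of bonds, conditioned on all other links, are dominated by a Poisson process of rate 1 [17].

If $n_b$ is the number of links on $b$, the partition function of the realization $R$ relative to the clean one is
$$
\mathcal Z(R)=\mu\Big(\prod_{b\in R}(-J_F)^{n_b}\Big). \tag{6}
$$
For $J_F=1$ this is the average sign. It is also proportional to the trace of the exponential of a Hermitian operator. It is therefore positive, and
$$
\text{changing or removing one bond changes }\ln\mathcal Z\text{ by at most }2\beta J_*. \tag{7}
$$

**The first step** is to show that, for every $k$ and uniformly in $\Lambda$,
$$
\mu(\text{some loop visits both } x \text{ and a site at distance } r \text{ from } x)\le C_kr^{-k}. \tag{8}
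$$
Take $x$ as the origin and orient the bonds. For an $so(3)$-valued bond field $A$, let $H(A)=\sum_{b=(y,y')}\vec S_y\cdot e^{A_b}\vec S_{y'}$. For an operator $Y$ define $W(A)={\rm Tr}\,Ye^{-\beta H(A)}/{\rm Tr}\,e^{-\beta H(0)}$. With $X\circ X'=(XX'+X'X)/2$, the derivative in a direction $v$ is [18]
$$
D_ve^{-\beta H}=X(v)\circ e^{-\beta H},\qquad X(v)=-\beta\,\Phi(D_vH),\qquad \Phi(O)=\int dt\,f_\beta(t)\,e^{iHt}Oe^{-iHt}. \tag{9}
$$
Here $f_\beta$ is the probability density with Fourier transform $\tanh(\beta\omega/2)/(\beta\omega/2)$. It has exponential tails.

Call a multilinear expression $\sum v_1(b_1)\cdots v_k(b_k)K_{b_1\ldots b_k}$ *local* if two conditions hold. First, $\|K_{b_1\ldots b_k}\|\le Ce^{-c\,{\rm diam}\{b_1,\ldots,b_k\}}$. Second, for every $r$, each $K_{b_1\ldots b_k}$ is within $Ce^{-cr}$ of an operator supported within distance $r$ of $b_1$.

The derivatives of $X(v)$ at $A=0$ are integrals of nested commutators of bond operators evolved for times at most $|t|$. The Lieb–Robinson bound [19] and the tails of $f_\beta$ show that $X$ and its first three derivatives are local. The commutator of two local expressions is again local. All expressions are extended linearly to complex arguments.

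Let $\mathsf t_1,\mathsf t_2,\mathsf t_3$ generate rotations about the three axes, with $[\mathsf t_1,\mathsf t_2]=\mathsf t_3$. For site functions, define on $b=(y,y')$
$$
df=f_{y'}-f_y,\qquad f\wedge f'=\tfrac12(f_yf'_{y'}-f'_yf_{y'}).
$$
Fix a smooth function $\Theta$ that equals 1 near $[-1,1]^2$ and has compact support in $(-2,2)^2$, and put $h=d\Theta(\cdot/N)$.

The multiscale family lemma of Ref. [11], Sec. 3, is a statement about functions only and holds on every subgraph. It provides $O(N^2)$ bounded complex site functions $f_i$, supported in the annulus $N<|y|<2N$ at distance at least $cN$ from its edges. With $u_i=df_i$ and $\Xi_{bb'}=\sum_iu_i(b)\bar u_i(b')$, they satisfy
$$
\begin{gathered}
\sum_if_i\wedge\bar f_i=-i\lambda\tilde h,\qquad \lambda\ge\tfrac12\ln N,\qquad \tilde h\text{ real},\qquad\|\tilde h-h\|_1\le C/N,\\
\sum_{b,b'}|\Xi_{bb'}|^2+\sum_{i,j}\min\big\{\|f_i\|_\infty^2\|u_j\|_2^2,\ \|f_j\|_\infty^2\|u_i\|_2^2\big\}\le C\ln N .
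\end{gathered} \tag{10}
$$

Let $N$ be large and let $Y$ be supported outside this annulus. Then $Y$ commutes, up to $O(\|Y\|e^{-cN})$, with the local expressions built from these functions. Equality up to such an error will be written $\simeq$. Powers of $N$ are absorbed by reducing $c$. Iterating (9) gives, at $A=0$,
$$
D^kW(A_1,\ldots,A_k)\simeq\langle Y\mathcal P_k\rangle,\qquad \mathcal P_0=1,\quad \mathcal P_k=\mathcal P_{k-1}\circ X(A_k)+D_{A_k}\mathcal P_{k-1}. \tag{11}
$$

For an $so(3)$-valued site function $F$ supported in the annulus, a unitary rotation of the spins shows that $W(dF)=W(B)$, where
$$
B_b=\ln\big(e^{F_y}e^{F_{y'}-F_y}e^{-F_{y'}}\big)=\tfrac12[F_y,F_{y'}]+O(F^3).
$$
As in Ref. [11], differentiate this identity in the directions
$$
A_1=u_i\mathsf t_1,\quad A_2=\bar u_i\mathsf t_2,\quad A_3=\bar u_j\mathsf t_1,\quad A_4=u_j\mathsf t_2 .
$$
The mixed fourth derivative of $B$ vanishes, because it is invariant under half-turns about both the first and the second axis. Writing $W''(v,v')=D^2W(v\mathsf t_3,v'\mathsf t_3)$, the chain rule gives
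$$
\sum_iD^2W(A_1,A_2)=-i\lambda\,DW(\tilde h\mathsf t_3), \tag{12}
$$
$$
\sum_{i,j}D^4W(A_1,A_2,A_3,A_4)=\lambda^2W''(\tilde h,\tilde h)-\sum_{i,j}W''(f_i\wedge f_j,\overline{f_i\wedge f_j}). \tag{13}
$$

Suppose first that $Y\ge0$ is supported in $|y|\le N$ and commutes with the total $S^z$. Introduce the positive functional $\omega(O)=\langle Y^{1/2}OY^{1/2}\rangle$, which may replace $\langle YO\rangle$ in (11), and put $\Omega=\langle Y\rangle+\|Y\|e^{-cN}$.

A local bilinear expression has norm at most $C\|v_1\|_2\|v_2\|_2$, and $X\circ X^\dagger\ge0$. Thus (11) gives $W''(v,\bar v)\ge-C\Omega\|v\|_2^2$. For a gradient $v=df$, with $f$ supported where the $f_i$ are, $D^2W(v\mathsf t_a,\bar v\mathsf t_a)$ vanishes by rotation invariance. Since $[X,X^\dagger]$ is local, it follows that
$$
\omega(X^\dagger X)+\omega(XX^\dagger)\le C\Omega\|df\|_2^2\qquad\text{for }X=X(df\,\mathsf t_a). \tag{14}
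$$

By rotation invariance, $W''$ is unchanged when such a gradient, or $h$, is added to either argument. Hence $|W''(\tilde h,\tilde h)|=|W''(\tilde h-h,\tilde h-h)|\le C\Omega/N^2$. Also, $f_i\wedge f_j\pm\frac12d(f_if_j)$ has squared norm bounded by one or the other entry of the minimum in (10). The right side of (13) is therefore at most $C\Omega\ln N$.

On the left side, $\mathcal P_4$ is a sum of products of local expressions that share the arguments $A_1,\ldots,A_4$ among them. Call a product *mixed* if one of its factors contains an argument from $\{A_1,A_2\}$ and one from $\{A_3,A_4\}$. Commuting a factor of the first group past a factor of the second produces only mixed products. Consequently
$$
\sum_{i,j}\mathcal P_4=G^\dagger G+\text{mixed products},\qquad G=\sum_i\mathcal P_2(A_1,A_2). \tag{15}
$$

The sums over $i$ and $j$ supply the factor $\Xi_{b_1b_2}\bar\Xi_{b_3b_4}$. Every row of the Hermitian matrix $\Xi$ is a gradient. Let $p_b$ be the Euclidean norm of row $b$. Up to relabeling there are four kinds of mixed products:

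* For the grouping $(13)(2)(4)$, place the factor $K_{b_1b_3}$ in the middle. This generates only the other three kinds. The Schwarz inequality and (14) bound the value of $\omega$ by $C\Omega\sum\|K_{b_1b_3}\|p_{b_1}p_{b_3}$.
* For $(123)(4)$, use (14) and $|\Xi_{b_1b_2}|\le p_{b_1}$ to get $C\Omega\sum\|K_{b_1b_2b_3}\|p_{b_1}p_{b_3}$.
* For $(1234)$, the bound is $\Omega\sum\|K_{b_1b_2b_3b_4}\|p_{b_1}p_{b_3}$.
* For $(13)(24)$, the bound is $\Omega\sum\|K_{b_1b_3}\|\|K'_{b_2b_4}\||\Xi_{b_1b_2}||\Xi_{b_3b_4}|$.

The kernels are summable, so each of these is at most $C\Omega\sum_bp_b^2\le C\Omega\ln N$. Thus $\omega(G^\dagger G)\le C\Omega\ln N$. The operator $\Gamma=G/\lambda+iX((\tilde h-h)\mathsf t_3)$, which does not depend on $Y$, then satisfies
$$
\langle Y\Gamma^\dagger\Gamma\rangle\le\frac C{\ln N}\langle Y\rangle+O(\|Y\|e^{-cN}). \tag{16}
$$

Suppose next that $Y$ is a product of an operator inside the annulus that raises $S^z$ by one and an operator outside that lowers it by one. The twist $h\mathsf t_3$ rotates only the inner factor, so $DW(h\mathsf t_3)=\pm i\langle Y\rangle$. Equation (12) becomes
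$$
\langle Y\Gamma\rangle\simeq\pm\langle Y\rangle . \tag{17}
$$
Truncating $\Gamma$ to the annulus preserves (16) and (17). So does averaging it over global rotations about the $z$ axis, by symmetry and convexity. Hence $\Gamma$ may be taken to be supported in the annulus and to conserve $S^z$, with $\|\Gamma\|\le N^C$.

Now let $|y|=r$ be large. Take the disjoint annuli with $N_k=2^{k-1}\lceil\sqrt r\,\rceil$ and $2N_k\le r$. There are $n\ge\frac12\log_2r-2$ of them, and their operators $\Gamma_k$ commute. The imaginary-time average of $\langle S_0^+(\tau)S^-_y\rangle$ equals $\langle\Phi(S_0^+)\circ S_y^-\rangle$. Truncate $\Phi(S^+_0)$ to radius $N_1$ by a partial trace, and insert $\Gamma_1,\ldots,\Gamma_n$ successively by (17). Then use the Schwarz inequality and apply (16) from the outside inward. At stage $k$ one has $\|Y\|\le e^{C\ln^2N_k}$, so the errors are summable, and
$$
\Big|\frac1\beta\int_0^\beta d\tau\,\langle S_0^+(\tau)S_y^-\rangle\Big|\le\Big\langle\prod_k\Gamma_k^\dagger\Gamma_k\Big\rangle^{1/2}+Ce^{-c\sqrt r}\le\Big(\frac C{\ln r}\Big)^{n/2}+Ce^{-c\sqrt r}. \tag{18}
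$$
Call the right side $\delta_r$. It decays faster than any power of $r$.

Up to a constant factor, the left side is the time-averaged probability that the two points lie on one loop. By Poisson domination, the probability that two links lie within a time $\theta$ of each other at the origin, or at some site at distance $r$, is at most $Cr\theta$. Otherwise a loop visiting two such sites spends a time at least $\theta$ at each. The probability in (8) is therefore at most $Cr(\theta+\delta_r/\theta^2)$, and $\theta=\delta_r^{1/3}$ proves (8).

**The second step** shows that a region which is rarely crossed for one boundary condition decouples its two sides for all boundary conditions with a limited number of links.

Divide the bonds into an inner set, a middle set $\mathcal M$ and an outer set, so that inner and outer bonds share no site. Fix the links on some bonds of $\mathcal M$ and integrate over the rest of $\mathcal M$. Let $Z(\alpha,\gamma)$ be the resulting weight when the inner links are $\alpha$ and the outer links are $\gamma$. Call $\alpha$ or $\gamma$ *admissible* if at most $n$ of its links touch a site of $\mathcal M$.

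Suppose that, given one admissible pair $(\alpha_0,\gamma_0)$, a loop joins a site of an inner bond to a site of an outer bond with probability at most $\delta$, where $n^2\delta^{1/3}$ is small. The claim is that, for all admissible $\alpha$ and $\gamma$,
$$
\Big|\ln\frac{Z(\alpha,\gamma)Z(\alpha_0,\gamma_0)}{Z(\alpha,\gamma_0)Z(\alpha_0,\gamma)}\Big|\le Cn^2\delta^{1/3}. \tag{19}
$$

Wherever a link of $\alpha$ or $\alpha_0$ touches a site of $\mathcal M$, mark the world line just before and just after that time. Do the same for $\gamma$ and $\gamma_0$. There are at most $m=8n$ marks on each side. For each of the four pairs in (19), let $F(s,t)$ be the weight with a factor $1+s\sigma$ at every inner mark and $1+t\sigma$ at every outer mark. This polynomial has nonnegative coefficients, is even under $(s,t)\to(-s,-t)$, and has $F(0,0)=Z$.

Setting $s=1$ pins all the inner marks. The inner links then only join pinned marks or form closed loops, so they contribute a constant factor. The same holds for the outer links at $t=\pm1$. It follows that the ratio $F(1,-1)/F(1,1)$ is the same for all four pairs. It also follows that each of $\ln F(1,0)$, $\ln F(0,1)$ and $\ln F(1,1)$ cancels in the alternating sum over the four pairs. It thus suffices to bound $\ln\{F(0,0)F(1,1)/F(1,0)F(0,1)\}$ for each pair.

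The Lee–Yang theorem [13] gives $F\ne0$ for ${\rm Re}\,s,{\rm Re}\,t>0$, also in the presence of fixed links. Indeed, a Trotter factor $1+2\varepsilon P_b$ has the generating polynomial
$$
(1+z_1w_1)(1+z_2w_2)+\varepsilon(1+z_1z_2)(1+w_1w_2),
$$
and a fixed link gives the second product alone. A zero with all variables in the open unit disk would make the cross ratio of $z_1,w_2,-1/w_1,-1/z_2$ negative. Two points inside the disk would then separate two points outside it on a circle, which is impossible. Asano contraction and Hurwitz's theorem give the assertion.

A real polynomial in two variables that has no zeros when both variables are in the upper half-plane can be written $\pm\det(s\mathsf A+t\mathsf B+\mathsf C)$, with real symmetric matrices and $\mathsf A,\mathsf B\ge0$ [20]. Applied to $F(-is,-it)$, this gives $F\propto\det(s\mathsf A+t\mathsf B-i\mathsf C)$. For $s,t\ge0$, where $F>0$, put
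$$
V=(s\mathsf A+t\mathsf B-i\mathsf C)^{-1},\qquad \mathcal T=\mathsf A^{1/2}V\mathsf B^{1/2},\qquad\Pi=\mathsf A^{1/2}V\mathsf A^{1/2}.
$$
Then $\partial_s\partial_t\ln F=-{\rm Tr}\,\mathcal T^{\sf T}\mathcal T$.

The relation $V+V^\dagger=2V^\dagger(s\mathsf A+t\mathsf B)V$ implies $\Pi+\Pi^\dagger\ge0$ and $\|\Pi\|\le1/s$. The resolvent identity gives $\mathcal T(s,t)=\{1+(1-s)\Pi(s,t)\}\mathcal T(1,t)$, and similarly in $t$. In the Hilbert–Schmidt norm, for $0<s,t\le1$, one obtains
$$
\|\mathcal T(1,1)\|\le\|\mathcal T(0,0)\|,\qquad\|\mathcal T(s,t)\|\le\frac{\|\mathcal T(1,1)\|}{st}. \tag{20}
$$
At $s=t=1$ the matrix $\mathsf r=1-2\mathsf B^{1/2}V\mathsf B^{1/2}$ satisfies $\mathsf r^\dagger\mathsf r=1-4\mathcal T^\dagger\mathcal T$ and $\det\mathsf r=F(1,-1)/F(1,1)$. Therefore
$$
1-4\|\mathcal T(1,1)\|^2\le\Big(\frac{F(1,-1)}{F(1,1)}\Big)^2\le e^{-4\|\mathcal T(1,1)\|^2}. \tag{21}
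$$

At $s=t=0$ the matrix $\mathcal T$ is purely imaginary. Hence $\|\mathcal T(0,0)\|^2=\partial_s\partial_t\ln F(0,0)$, which is the sum of the connection probabilities between inner and outer marks. For $(\alpha_0,\gamma_0)$ this is at most $m^2\delta$. The middle term of (21) is common to the four pairs, so all four have $\|\mathcal T(1,1)\|^2\le Cm^2\delta$.

By (20), the integral of $\partial_s\partial_t\ln F$ over $[\theta,1]^2$ is at most $Cm^2\delta/\theta^2$ in magnitude. Extending it to $[0,1]^2$ changes it by at most $2m\theta$, since both first derivatives of $\ln F$ lie in $[0,m]$. The choice $\theta=\delta^{1/3}$ proves (19).

**The third step** uses (8) and (19) to express $\mu$ through independent variables with short-range dependence. The dynamics introduced here is only a device for the proof.

Divide the plane into cells of large side $\ell$, and assign each bond to the cell of its left or lower end. Give the cells four colors according to the parities of their coordinates. Distances between cells are counted in cells. The *zone* of a cell $v$ consists of its own bonds (the inner set), the other bonds within $\ell/4$ lattice spacings (the set $\mathcal M$), and the rim of outer bonds that touch $\mathcal M$.

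An update of $v$ keeps the links $\zeta$ on those bonds of the zone that belong to cells of lower color. It redraws the rest of the zone from $\mu$, conditioned on all other links. A sweep consists of four passes, one for each color in increasing order, and within a pass the cells are updated in a fixed order. Every update preserves $\mu$. The links of a cell do not change again in a sweep after its own update.

Take $n=\ell^3$ and $\delta=\ell^{-30}$. Call $\zeta$ *regular* if it has at most $n/2$ links and if $\mu(\cdot|\zeta)$ gives positive probability to pairs $(\alpha_0,\gamma_0)$ that satisfy the hypothesis of (19). By (8), Poisson domination and Markov's inequality, $\zeta$ is regular with probability at least $1-C/\ell$.

For regular $\zeta$, let $\nu_\zeta$ be the law of $\alpha$ for empty $\gamma$, conditioned on $\alpha$ being admissible. Whatever the links outside the zone, the redrawn rim makes $\gamma$ admissible with probability at least $1-C/\ell$, and the same holds for $\alpha$. By (19), the law of the new $\alpha$ is therefore at least $(1-C/\ell)\nu_\zeta$.

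Each update can thus be driven by an independent random seed in the following way. If $\zeta$ is regular, then with probability $1-C/\ell$ the seed draws $\alpha$ from $\nu_\zeta$, and the update is called *free*. Otherwise $\alpha$ is drawn from the remaining part of its law. The other links are then drawn from their conditional law. These draws depend on the existing configuration only through $\zeta$ and the *wiring*, that is, the points where outside links touch the redrawn region and the way the outside world lines pair them.

Run the sweeps $j\le0$ in the stationary state. Call a cell *settled* in a sweep if its update is free and all adjacent cells of lower color are settled. By induction on the color, this event is decided by the seeds of that sweep within distance 3. When it occurs, the same seeds fix the final links of the cell.

Call the pair $(v,j)$ *good* if the following hold, and *bad* otherwise:

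* All cells within distance 20 of $v$ are settled in sweep $j-1$.
* For $k=1,\ldots,4$, at the start of pass $k$ of sweep $j$, every loop that meets a cell within distance $20-4k$ of $v$ has diameter at most $\ell/10$.

By (8) and stationarity, the probability of being bad tends to zero as $\ell\to\infty$, uniformly in $\Lambda$. Good pairs have two properties.

(i) Goodness is decided by the seeds of sweeps $j-1$ and $j$ within distance 23. For a good pair these seeds also fix the entire history of cell $v$ during sweep $j$. To see this, note that the first condition fixes the initial links within distance 20, which decides the loop condition for $k=1$. Zones of one color are more than $\ell/3$ apart. If the loops are short, the wiring of each zone within distance 15 is therefore known and is unaffected by the other updates of the pass. The links after the pass are then known within distance 14. The same reasoning gives distances 10, 6 and 2 for the next three passes.

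(ii) At no stage of sweep $j$ does a piece of a loop run from a good cell to a cell at distance 4. The zones of a pass have diameters below $2\ell$ and separations above $\ell/3$. Such a piece would thus contain a stretch of diameter greater than $\ell/10$ that avoids them. That stretch was already present at the start of the pass, which is excluded.

Let $\mathcal K_v$ be the smallest set that contains $(v,0)$ and every bad pair within distance 20, in space and sweep number, of one of its members. Let $\mathcal C_v$ be the set of cells within distance 50 of its spatial projection. Assign the loop spins by giving every site an independent sign, counted among the seeds. Each loop takes the sign of the first site, in a fixed order, at which it meets $\tau=0$.

The seeds in $\mathcal C_v$ determine $\mathcal C_v$ itself, by (i). When $\mathcal K_v$ is finite they also determine the final links and the $\tau=0$ spins in $v$. This follows by going through the sweeps in order. The initial links of a member of $\mathcal K_v$ come from an earlier member or from a good pair. All other nearby cells are good and have known histories. By (ii), every wiring that is needed, and finally every loop through $v$, can be traced within distance 6 of the members in the current sweep.

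Bad pairs have a finite range of dependence. Any $k$ given pairs are therefore all bad with probability at most $q^k$, where $q\to0$ as $\ell\to\infty$. A union of $a$ clusters $\mathcal K_v$ with given roots and $k$ members has at most $C_0^k$ possible shapes, with $C_0$ an absolute constant. At least $k-a$ of its members are bad, and the corresponding union of sets $\mathcal C_v$ has at most $101^2k$ cells. Fix $\ell$ so large that $\sum_{k\ge1}(C_0qe^{12\cdot101^2})^k\le1$. Then the clusters are almost surely finite, and
$$
{\rm E}\exp\big(12\,|\mathcal C_{v_1}\cup\cdots\cup\mathcal C_{v_a}|\big)\le q^{-a}. \tag{22}
$$

This yields a bound on the cumulants of the signs. Introduce *labels* $i$, each with a position and a function $\varphi_i$ of the configuration. Every bond $b$ is a label, with $\varphi_b=(-J_F)^{n_b}$. Up to three special labels are also allowed. These are sites $x$, with $\varphi_x=\sigma(x,0)$, or removals $\hat b$, with $\varphi_{\hat b}$ the indicator of $n_b=0$. Extend (6) to sets of labels and define the cumulants $\kappa$ by
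$$
\mathcal Z(X)=\mu\Big(\prod_{i\in X}\varphi_i\Big)=\sum_{\text{partitions }\pi\text{ of }X}\ \prod_{X'\in\pi}\kappa(X'). \tag{23}
$$

Let $\mathcal C(X)$ be the union of the $\mathcal C_v$ over the cells that contain a label of $X$. For a connected set of cells $\mathcal C$, let $w(X,\mathcal C)$ be the expectation of $\prod_{i\in X}\varphi_i$ restricted to the event $\mathcal C(X)=\mathcal C$. This involves only the seeds in $\mathcal C$. Splitting $\mathcal C(X)$ into components therefore writes $\sum_X\mathcal Z(X)\prod_{i\in X}z_i$ as a gas of polymers $(X,\mathcal C)$ that neither overlap nor touch, with weights $w(X,\mathcal C)\prod_{i\in X}z_i$.

Poisson domination gives $\mu(\prod_{i\in X}\varphi_i^2)\le C^{|X|}$. The Schwarz inequality and (22) then give $|w(X,\mathcal C)|\le C^{|X|}e^{-6|\mathcal C|}$. At most $11^s$ connected sets of $s$ cells contain a given cell $v$, so
$$
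\sum_{\mathcal C\ni v}\ \sum_{X\ne\emptyset}z_0^{|X|}|w(X,\mathcal C)|e^{2|\mathcal C|}\le\sum_{s\ge1}(11e^{-4})^s\big\{(1+Cz_0)^{(2\ell^2+3)s}-1\big\}\le\tfrac15
$$
for a sufficiently small $z_0\in(0,1)$.

This is the Kotecký–Preiss condition [21]. It implies that the terms of the cluster expansion that touch a given cell, each multiplied by $\exp\sum|\mathcal C|$, have absolute sum at most 1. The cumulant $\kappa(X)$ is the coefficient of $\prod_{i\in X}z_i$ in that expansion. With diameters counted in cells, it follows that
$$
\sum_{X\ni i}z_0^{|X|}\,|\kappa(X)|\,e^{{\rm diam}X}\le1\qquad\text{for every label } i \text{ and every }\Lambda. \tag{24}
$$

**The fourth step** brings in the quenched disorder. The activity of a ferromagnetic bond in (6) is 1, so (24) does not give a convergent expansion for a fixed realization. The missing small factor will come from (2), and the denominators will be controlled by (7). Put
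$$
z=z_0/2,\qquad\rho_0=z^2e^{-4\beta J_*},\qquad\xi=\ell. \tag{25}
$$

Let $O$ consist of one or two site labels or of one removal label, and let $i$ be another special label. Consider
$$
\mathcal D=\mathcal Z(R\cup O\cup i)\,\mathcal Z(R)-\mathcal Z(R\cup O)\,\mathcal Z(R\cup i). \tag{26}
$$
By (23), each product is a sum over pairs of partitions. In a given term, let $I$ be the set of labels joined to $i$ by a chain of overlapping blocks from the two partitions. If $I$ does not meet $O$, exchange the blocks inside $I$ between the two partitions. This is a weight-preserving bijection between such terms of the two products, so they cancel.

In the remaining terms, fix the blocks inside $I$ and sum over all the others. The result is $\mathcal Z((R\cup O)\setminus I)\,\mathcal Z(R\setminus I)$. These factors belong to a physical system in which the ferromagnetic bonds in $I$ have been made antiferromagnetic, with at most one spin inserted. By (7), their product is at most $e^{4\beta J_*|I\cap R|}\mathcal Z(R)^2$ in magnitude. The exponentially small average sign thus drops out of $\mathcal D/\mathcal Z(R)^2$.

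The cumulants do not depend on $R$. By (2), averaging over $R$ supplies a factor $\rho$ for each bond label in $I$. Each bond label lies in two blocks and each special label in one, and $\rho e^{4\beta J_*}\le z^2$. The diameters of the blocks add up to at least the distance $d$, in cells, from $i$ to $O$. Hence
$$
\Big[\frac{|\mathcal D|}{\mathcal Z(R)^2}\Big]\le z^{-3}e^{-d}\sum\ \prod_{\text{blocks }X}z^{|X|}|\kappa(X)|e^{{\rm diam}X}, \tag{27}
$$
where the sum runs over the connected systems of blocks containing $i$, from either product.

Choose a spanning tree for each system, rooted at the block that contains $i$. Overlapping blocks belong to different partitions, so the tree determines the system for either product. A block has at most one child attached at each of its labels. The total weight $\Sigma_k$ of the trees of depth at most $k$ rooted at any one label therefore obeys
$$
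\Sigma_{k+1}\le\sup_{i'}\sum_{X\ni i'}z^{|X|}|\kappa(X)|e^{{\rm diam}X}(1+\Sigma_k)^{|X|},\qquad\Sigma_0=0.
$$
By (24), $\Sigma_k\le1$ for all $k$. The right side of (27) is thus at most $2z^{-3}e^{-d}$.

The three bounds in (4) now follow from three choices of labels:

* For $O=\{x\}$ and $i=y$, the second product in (26) vanishes by spin inversion, and $|\mathcal D|/\mathcal Z(R)^2=4|g_\Lambda(x,y)|$.
* For $O=\{x,y\}$ and $i=\hat b$, the quantity $|\mathcal D|/\{\mathcal Z(R)\mathcal Z(R\cup\hat b)\}$ equals $4|g_\Lambda(x,y)-g_{\Lambda-b}(x,y)|$. By (7), its denominator is at least $e^{-2\beta J_*}\mathcal Z(R)^2$.
* For $O=\{\hat b'\}$ and $i=\hat b$, the same quantity is the change in $\mathcal Z(R\cup\hat b')/\mathcal Z(R)$ when $b$ is removed. This ratio is bounded below by (7), so its logarithm obeys the same estimate.

This proves (B).

It remains to assemble the scheme. Take $r=2\xi\ln(1/\epsilon)+C$. Choose a site $x$ at random, and generate the bonds only in the window of radius $2r$ around it. Use (A) to compute $g(x,y)$ in this window for all $|y-x|\le r$, and form
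$$
\sum_{|y-x|\le r}e^{i\vec q\cdot(\vec y-\vec x)}g(x,y).
$$
The bonds outside the window can be removed one at a time, and (4) applies to every intermediate graph. The window and the cutoff on $y$ together cause a bias of at most $Cr^3e^{-r/\xi}\le\epsilon/3$ in the quenched $S(\vec q)$.

It suffices to average $O(r^4/\epsilon^2)$ windows, with each correlation computed to accuracy $c\epsilon/r^2$. By (3), the total cost is $\epsilon^{-4-36\beta J_*\xi}$ times powers of $\ln(1/\epsilon)$. Taking a median of repeated runs reduces the failure probability to $\eta$.

The total $S^z$ is conserved, so the uniform susceptibility is $\beta S(0)$. The energy of a bond is $3J_b\,g(x,y)$. For the free energy, order the bonds and let $\Lambda_b$ contain those up to $b$. Then $\ln Z=L^2\ln2+\sum_b\Delta_{\Lambda_b}(b)$, and randomly chosen terms are evaluated in windows in the same way.

For a single realization take $r=C\ln\{L/(\epsilon\eta)\}$, and replace $g(x,y)$ by zero for $|x-y|>r$. By (4) and Markov's inequality, the sum of all truncation errors is below $\epsilon/2$, except for a fraction $\eta$ of the realizations. Each window costs a power of $L/(\epsilon\eta)$. This completes the proof of (C).

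The threshold (25) has not been optimized. It becomes extremely small at low temperatures, where the exponent $p$ also becomes very large. Statements (B) and (C) are therefore not claimed at the concentrations of several percent simulated in Ref. [4], and they do not determine the critical concentration at $T=0$. Statement (A) holds at all concentrations, and it gives polynomial cost wherever the locality (4) is valid.

To summarize, quenched averages for the two-dimensional Heisenberg antiferromagnet with sufficiently dilute ferromagnetic bonds can be computed in polynomial time at any fixed positive temperature. The average sign remains exponentially small in the volume, but it cancels from the influence of distant bonds, and what is left can be sampled in windows of logarithmic size. Neither annealing nor equal bond strengths are required.

---

[1] E. Y. Loh *et al.*, Phys. Rev. B **41**, 9301 (1990).

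[2] M. Troyer and U.-J. Wiese, Phys. Rev. Lett. **94**, 170201 (2005).

[3] A. Aharony, R. J. Birgeneau, A. Coniglio, M. A. Kastner, and H. E. Stanley, Phys. Rev. Lett. **60**, 1330 (1988).

[4] A. W. Sandvik, *Numerical Study of a Two-Dimensional Quantum Antiferromagnet with Random Ferromagnetic Bonds*, arXiv:cond-mat/9407088.

[5] K. H. Höglund and A. W. Sandvik, arXiv:cond-mat/0402189.

[6] L. L. Viteritti *et al.*, arXiv:2507.05073.

[7] F. Alet, K. Damle, and S. Pujari, arXiv:1511.01586. See also D. Hangleiter, I. Roth, D. Nagaj, and J. Eisert, arXiv:1906.02309.

[8] A. W. Harrow, S. Mehraban, and M. Soleimanifar, Proc. STOC 2020, p. 378; R. L. Mann and T. Helmuth, J. Math. Phys. **62**, 022201 (2021); H. Putterman, A. Zlokapa, and J. Cotler, arXiv:2607.28536; J. Sánchez-Segovia and Á. M. Alhambra, arXiv:2610.03893.

[9] R. L. Mann, arXiv:2612.49441, Theorem 8.

[10] C. H. Mak, R. Egger, and H. Weber-Gottschick, Phys. Rev. Lett. **81**, 4533 (1998); M. Lüscher and P. Weisz, JHEP **09**, 010 (2001).

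[11] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint dated 23 September 2026, github.com/openai/math.

[12] J. Ding, F. Huang, and P. Yang, arXiv:2611.04908; M. Oshikawa, arXiv:2610.41256; Y. R. Pei, arXiv:2611.01532.

[13] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971). For an early use of Lee–Yang zeros to prove clustering, see O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[14] S. Ott, Commun. Math. Phys. **377**, 675 (2020); M. Harel and Y. Spinka, *Finitary codings for the random-cluster model and other infinite-range monotone models*, Electron. J. Probab. **27** (2022).

[15] H. von Dreifus, A. Klein, and J. F. Perez, Commun. Math. Phys. **170**, 21 (1995). For multiscale treatments of rare classical bonds, see J. Fröhlich and J. Z. Imbrie, Commun. Math. Phys. **96**, 145 (1984), and L. Bertini, E. N. M. Cirillo, and E. Olivieri, J. Stat. Phys. **126**, 987 (2007).

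[16] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[17] H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).

[18] M. B. Hastings, Phys. Rev. B **76**, 201102 (2007); A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Nat. Phys. **17**, 931 (2021).

[19] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[20] J. Borcea and P. Brändén, Proc. London Math. Soc. **101**, 73 (2010), based on J. W. Helton and V. Vinnikov, Commun. Pure Appl. Math. **60**, 654 (2007).

[21] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).
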